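\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{intthm}{Theorem}
\theoremstyle{definition}
\newtheorem{para}[lem]{}
\newtheorem{ex}[lem]{Example}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Dp}{\mathsf{D}^{\mathrm f}_{+}}
\newcommand{\Db}{\mathsf{D}^{\mathrm f}_{\mathrm b}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\thick}{\operatorname{thick}}

\begin{document}

\title[Factoring semidualizing bimodules]{Factoring semidualizing bimodules over algebras with Gorenstein fibers}
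\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the semidualizing complexes of bimodules over a class of algebras that includes group algebras of finite groups and path algebras of acyclic quivers. The coefficients lie in an arbitrary complete local ring with algebraically closed residue field. On each block, such a complex factors uniquely as a semidualizing complex over the coefficient ring tensored with a two-sided tilting complex. For algebras with Gorenstein fibers over any commutative noetherian ring, we show that a semidualizing bimodule forces the geometric fibers to be derived equivalent. For these algebras we also determine exactly when two questions of Holm and White have positive answers.
\end{abstract}

\maketitle

\section*{Introduction}

Holm and White \cite{HW} defined semidualizing bimodules over a pair of associative rings and established Foxby equivalence for them. There are two basic sources of such bimodules. One is commutative: a semidualizing module $E$ over a commutative ring $Q$ gives the bimodule $E\otimes_QR$ over every flat $Q$-algebra $R$; see \cite[(3.7)]{HW}. The other is tilting theory, where semidualizing bimodules appear as Wakamatsu's generalized tilting modules \cite{Wak}. For algebras with Gorenstein fibers that can be defined over a regular ring, this paper shows that the two sources account for everything.

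Throughout, algebras are finitely generated projective modules over a commutative noetherian ring $Q$, and bimodules are $Q$-central. The remaining terminology is fixed in Section~\ref{sec:back}. The main result is proved in Section~\ref{sec:factor}.

\begin{intthm}[\textbf{Factorization}]\label{A}
Let $Q$ be a complete local ring with algebraically closed residue field, and let $R$ and $S$ be $Q$-algebras with Gorenstein fibers. Assume that $R$ is connected and extended from a regular ring. A complex $C$ of $(S,R)$-bimodules is semidualizing if and only if
\[
C\cong E\otimes^{\mathbf L}_QT
\]
for a semidualizing $Q$-complex $E$ and a tilting complex $T$ of $(S,R)$-bimodules. The pair $(E,T)$ is unique up to isomorphism and replacement by $(\Sigma^iE,\Sigma^{-i}T)$.
\end{intthm}

No condition is placed on the singularity of $Q$. The theorem applies to the blocks of group algebras $Q[G]$ of finite groups, and to matrix rings, triangular matrix rings, and path algebras of acyclic quivers. In Section~\ref{sec:app} we deduce that Foxby equivalence over these rings is the commutative one composed with a derived equivalence. It also follows that there are only finitely many faithfully semidualizing bimodules up to Morita equivalence.

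The first step, taken in Sections~\ref{sec:inv} and~\ref{sec:fiber}, does not use the regular ring.

\begin{intthm}\label{B}
Let $Q$ be a complete local ring with algebraically closed residue field $k$. Let $R$ and $S$ be $Q$-algebras with Gorenstein fibers, with $R$ connected. If $C$ is a semidualizing complex of $(S,R)$-bimodules, then $k\otimes^{\mathbf L}_QC$ is a direct sum of shifts of a single tilting complex. In particular, $k\otimes_QR$ and $k\otimes_QS$ are derived equivalent.
\end{intthm}

Holm and White ask whether every semidualizing bimodule is faithfully semidualizing \cite[Sec.~3]{HW}. They also ask whether the modules in the derived Auslander class lie in the module Auslander class \cite[(2.5)]{HW}. Classical tilting modules show that both can fail; see Example~\ref{triangular}. In Section~\ref{sec:faithful} we show that, for Gorenstein fibers, the two questions are equivalent and tilting is the only obstruction.

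\begin{intthm}\label{C}
Let $Q$ be any commutative noetherian ring, and let $R$ and $S$ be $Q$-algebras with Gorenstein fibers. The following conditions on a semidualizing bimodule ${}_SC_R$ are equivalent.
\begin{enumerate}[\quad\rm(a)]
\item $C$ is faithfully semidualizing.
\item Every $R$-module in the derived Auslander class $\mathsf A_C(R)$ belongs to $\A_C(R)$.
\item The class $\A_C(R)$ is closed under cokernels of monomorphisms.
\item The class $\A_C(R)$ contains the modules of finite flat dimension.
\item For each prime $\p$ of $Q$, the bimodule $k(\p)\otimes_QC$ is a progenerator on both sides.
\end{enumerate}
\end{intthm}

The closest earlier result is Yekutieli's theorem \cite{Yek} that two dualizing complexes over a noncommutative algebra differ by a tilting complex. Theorem~\ref{A} is a counterpart for semidualizing complexes, in which a commutative factor must also be produced. In the commutative setting, injectivity of base change on semidualizing complexes is studied in \cite{FSW}. That faithfulness implies conditions (c) and (d) above is due to Holm and White. The passage to a Koszul DG algebra in Section~\ref{sec:factor} follows Nasseh and Sather-Wagstaff \cite{NSW1,NSW2}. The count of summands in Section~\ref{sec:inv} is in the spirit of Benson and Carlson \cite{BC}.

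The classification falls short of a general one in two respects. The Gorenstein hypothesis is needed on both sides; see Remark~\ref{sharp}. We also do not know whether Theorem~\ref{A} holds when neither algebra is extended from a regular ring.

\section{Background}\label{sec:back}

\begin{para}
Throughout, $Q$ is a commutative noetherian ring. A \emph{$Q$-algebra} is a nonzero associative algebra that is finitely generated and projective as a $Q$-module. An $(S,R)$-bimodule is a module over $S\otimes_QR^\op$. Projective modules over this ring are projective over $S$, $R^\op$, and $Q$, and the same holds for injective modules. Thus the usual derived functors are defined on complexes of bimodules.

Complexes are indexed homologically, and $\inf$ and $\sup$ refer to homology. We write $\Dp$ for the part of the derived category $\D$ where homology is degreewise finitely generated and vanishes in low degrees. We write $\Db$ for its bounded part. The symbol $\thick(Z)$ denotes the thick subcategory generated by $Z$. From now on \emph{all tensor products of complexes are derived}.
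\end{para}

\begin{para}
A complex $C\in\Db(S\otimes_QR^\op)$ is \emph{semidualizing} if the homothety morphisms
\[
S\to\RHom_{R^\op}(C,C)\quad\text{and}\quad R\to\RHom_S(C,C)
\]
are isomorphisms. For a bimodule this is \cite[(2.1)]{HW}, and for $R=S=Q$ it is the definition in \cite{Chr}. A semidualizing bimodule is \emph{faithfully semidualizing} if neither $\Hom_S(C,-)$ nor $\Hom_{R^\op}(C,-)$ kills a nonzero module.

A complex $T$ of $(S,R)$-bimodules is \emph{tilting} if there is a complex $T^{-1}$ with $T\otimes_RT^{-1}\cong S$ and $T^{-1}\otimes_ST\cong R$. Then $T$ is perfect on each side, and
\[
T^{-1}\cong\RHom_{R^\op}(T,R)\cong\RHom_S(T,S);
\]
see \cite{Ric}. An \emph{invertible bimodule} is one that induces a Morita equivalence.
\end{para}

\begin{para}
The \emph{derived Auslander class} $\mathsf A_C(R)$ consists of the homologically bounded $R$-complexes $M$ such that $C\otimes_RM$ is homologically bounded and the unit $M\to\RHom_S(C,C\otimes_RM)$ is an isomorphism. The \emph{derived Bass class} $\mathsf B_C(S)$ is defined dually. Both are thick subcategories. When $C$ is a bimodule, the class $\A_C(R)$ of \cite[(4.1)]{HW} consists of the modules $M$ in $\mathsf A_C(R)$ with $\Tor^R_{\geqslant1}(C,M)=0$.
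\end{para}

\begin{para}\label{gor}
A finite-dimensional algebra $A$ over a field $k$ is \emph{Gorenstein} if it has finite injective dimension on both sides. In this case $A^*=\Hom_k(A,k)$ is a tilting complex \cite{Hap}.

A $Q$-algebra $R$ \emph{has Gorenstein fibers} if $k(\p)\otimes_QR$ is Gorenstein for every prime $\p$. Then $R^*=\Hom_Q(R,Q)$ has finite projective dimension over $R$ locally at each $\p$. Indeed, a high syzygy is $Q_\p$-free and has projective fiber.

When $Q$ is local, $R$ is \emph{extended from a regular ring} if $R\cong Q\otimes_PR_0$ for a local homomorphism $P\to Q$ with $P$ regular and a $P$-algebra $R_0$. Every algebra defined over $\mathbb Z$ or over a subfield of $Q$ has this property.
\end{para}

\begin{para}\label{blocks}
An algebra is \emph{connected} if $0$ and $1$ are its only central idempotents. If $C$ is semidualizing, then the centers of $R$ and $S$ are both identified with the endomorphism ring of $C$ in $\D(S\otimes_QR^\op)$. So the blocks of $R$ and $S$ correspond, and $C$ is a direct sum of semidualizing complexes over corresponding blocks. When $Q$ is complete local, central idempotents lift from the closed fiber. Hence $R$ is connected exactly when the closed fibers of $R$ and $S$ are.
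\end{para}

We need the Krull--Schmidt theorem for complexes that may be unbounded. A direct sum of objects of $\Dp$ is \emph{locally finite} if it again lies in $\Dp$. Sums of shifts of an object $U$ are written $V\otimes_kU$, with $V$ a graded vector space.

\begin{lem}\label{KS}
Let $\Lambda$ be a finite-dimensional algebra over an algebraically closed field $k$, and let $U\in\Dp(\Lambda)$ be indecomposable.
\begin{enumerate}[\quad\rm(a)]
\item Every object of $\Dp(\Lambda)$ is a locally finite sum of indecomposables.
\item The endomorphism ring of $U$ is local, with residue field $k$.
\item Let $Z=\bigoplus Z_j$ be a locally finite sum. If $i\colon U\to Z$ and $p\colon Z\to U$ satisfy $pi=1$, then the components satisfy that $p_ji_j$ is invertible for some $j$.
\item Every summand of a locally finite sum of shifts of $U$ is again such a sum.
\end{enumerate}
\end{lem}

\begin{proof}
Represent objects by minimal complexes of finitely generated projectives. A chain map between such complexes that is invertible in $\D(\Lambda)$ is an isomorphism of complexes.

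(a) Consider the idempotent chain maps that are nonzero in the lowest degree. A decreasing chain of these stabilizes in each degree, so there is a minimal one. Its image is indecomposable. Split it off and repeat; each degree is exhausted after finitely many steps.

(b) By Fitting's lemma, applied in each degree, a chain endomorphism $f$ of $U$ is invertible or degreewise nilpotent. So the endomorphism ring is local. If $\lambda$ is an eigenvalue of $f$ on the lowest term, then $f-\lambda$ is not invertible.

(c) Only finitely many of the maps $p_ji_j$ are nonzero on the lowest term of $U$. Their sum is bijective there, so it is invertible. Now use (b).

(d) This follows from (a) and (c).
\end{proof}

\section{Complexes that are invertible up to multiplicity}\label{sec:inv}

In this section $k$ is an algebraically closed field, and $A$ and $B$ are connected finite-dimensional $k$-algebras. Thus $A$ and $B$ are indecomposable as bimodules. An unadorned tensor product is taken over whichever of the two algebras makes sense.

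\begin{thm}\label{inv}
Let $X\in\Dp(B\otimes_kA^\op)$ and $X'\in\Dp(A\otimes_kB^\op)$. Assume that $X\otimes X'$ is a nonzero sum of shifts of $B$ and that $X'\otimes X$ is a sum of shifts of $A$. Then there is a tilting complex $U$ such that $X$ is a sum of shifts of $U$ and $X'$ is a sum of shifts of $U^{-1}$.
\end{thm}

\begin{proof}
After shifting $X'$, there is a split monomorphism $c\colon B\to X\otimes X'$. Let $U$ be an indecomposable summand of $X$.

\emph{Step 1: $U$ has a dual.} By Lemma~\ref{KS}(d) we have $X'\otimes U\cong\bigoplus_j\Sigma^{n_j}A$; let $e_j$ be the projections. The morphism
\[
c\otimes U\colon U\longrightarrow X\otimes X'\otimes U\cong\textstyle\bigoplus_j\Sigma^{n_j}X
\]
is a split monomorphism with components $(X\otimes e_j)(c\otimes U)$. By Lemma~\ref{KS}(c), one of these components has a left inverse $p\colon\Sigma^{n_j}X\to U$.

Set $Z=\Sigma^{-n_j}X'$. Let $c'=(p\otimes Z)c\colon B\to U\otimes Z$, and let $e\colon Z\otimes U\to A$ be the shift of $e_j$. After adjusting the sign of $e$, we have
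\[
(U\otimes e)(c'\otimes U)=1_U.
\]
Put $\pi=(e\otimes Z)(Z\otimes c')\colon Z\to Z$. The displayed identity gives $(U\otimes\pi)c'=c'$ and $e(\pi\otimes U)=e$, and hence $\pi^2=\pi$. Let $U^\vee$ be the image of $\pi$. Then $c'$ and $e$ induce morphisms
\[
\eta\colon B\to U\otimes U^\vee\quad\text{and}\quad\varepsilon\colon U^\vee\otimes U\to A
\]
satisfying both triangle identities. This is Par\'e's argument; see \cite[IV.1, Exer.~4]{Mac}.

In particular, for every integer $m$ the assignment
\[
a\longmapsto\widehat a=(a\otimes U^\vee)\circ\Sigma^m\eta
\]
is a linear bijection from the morphisms $\Sigma^mU\to U$ to the morphisms $\Sigma^mB\to U\otimes U^\vee$. As $U^\vee$ is a summand of $Z$, Lemma~\ref{KS}(d) shows that $U\otimes U^\vee$ is a sum of shifts of $B$ and $U^\vee\otimes U$ is a sum of shifts of $A$.

\emph{Step 2: if $\widehat a$ is a split monomorphism, then $a$ is invertible.} Tensor $\widehat a$ with $U$. We find that the identity of $\Sigma^mU$ factors through $a\otimes U^\vee\otimes U$. Since $U^\vee\otimes U$ is a sum of shifts of $A$, this morphism is a locally finite direct sum of shifts of $a$. By Lemma~\ref{KS}(c), some automorphism of $\Sigma^mU$ factors as
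\[
\Sigma^mU\longrightarrow\Sigma^{m+n}U\xrightarrow{\ \Sigma^na\ }\Sigma^nU\longrightarrow\Sigma^mU.
\]
The first arrow is a split monomorphism between indecomposables, so it is invertible. The same reasoning then applies to $\Sigma^na$.

\emph{Step 3: $U$ is tilting.} The complex $U\otimes U^\vee$ is nonzero, since $U$ is a retract of $U\otimes U^\vee\otimes U$. By Step 2, the inclusion of any summand $\Sigma^mB$ has the form $\widehat a$ with $a\colon\Sigma^mU\to U$ invertible. Comparing infima gives $m=0$.

Suppose that a decomposition of $U\otimes U^\vee$ has two summands, with inclusions $\widehat a_1$ and $\widehat a_2$. By Lemma~\ref{KS}(b), the map $a_1-\lambda a_2$ is not invertible for some $\lambda\in k$. But $\widehat a_1-\lambda\widehat a_2$ is a split monomorphism, contradicting Step 2. Hence $U\otimes U^\vee\cong B$.

Now $U\cong U\otimes(U^\vee\otimes U)$, and the right side has one summand for each summand of $U^\vee\otimes U$. So $U^\vee\otimes U\cong A$, and $U$ is tilting with inverse $U^\vee$.

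Finally, $U\otimes X'$ and $X\otimes U^\vee$ are summands of shifts of $X\otimes X'$. They are therefore sums of shifts of $B$, and the assertions about $X'$ and $X$ follow.
\end{proof}

\section{The closed fiber}\label{sec:fiber}

\begin{para}\label{setup}
Let $(Q,\m,k)$ be a complete local ring with $k$ algebraically closed. Let $R$ and $S$ be $Q$-algebras with Gorenstein fibers, with $R$ connected. Let $C$ be a semidualizing complex of $(S,R)$-bimodules. Set
\[
A=k\otimes_QR,\quad B=k\otimes_QS,\quad X=k\otimes_QC,\quad Y=\RHom_Q(k,C).
\]
The algebras $A$ and $B$ are connected by \ref{blocks}. Both $X$ and $Y$ are complexes of $(B,A)$-bimodules with degreewise finite-dimensional homology. The homology of $X$ is bounded below and that of $Y$ is bounded above.
\end{para}

The next result contains Theorem~\ref{B}.

\begin{thm}\label{fiber}
In the setting of \ref{setup}, there are a tilting complex $U$ of $(B,A)$-bimodules and graded vector spaces $V$ and $V'$ such that
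\[
X\cong V\otimes_kU,\qquad Y\cong V'\otimes_kU,\qquad\Hom_k(V,V')\cong\Ext_Q(k,Q).
\]
\end{thm}

\begin{proof}
Adjointness and the homothety isomorphism give
\begin{equation}\label{XY}
\begin{split}
\RHom_{A^\op}(X,Y)&\cong\RHom_Q(k,\RHom_{R^\op}(C,C))\\
&\cong\RHom_Q(k,S)\cong B\otimes_k\Ext_Q(k,Q)
\end{split}
\end{equation}
as complexes of $B$-bimodules. The last isomorphism holds because $S$ is finite free over $Q$. In the same way $\RHom_B(X,Y)\cong A\otimes_k\Ext_Q(k,Q)$.

Let $W=\Ext_Q(k,Q)^*$, where $(-)^*=\Hom_k(-,k)$. Dualizing these isomorphisms yields
\[
X\otimes_AY^*\cong B^*\otimes_kW\quad\text{and}\quad Y^*\otimes_BX\cong A^*\otimes_kW.
\]
By \ref{gor} we can form $X'=Y^*\otimes_B(B^*)^{-1}$ and $X''=(A^*)^{-1}\otimes_AY^*$. Then
\[
X\otimes_AX'\cong B\otimes_kW\quad\text{and}\quad X''\otimes_BX\cong A\otimes_kW.
\]
Computing $X''\otimes_BX\otimes_AX'$ in two ways gives $X'\otimes_kW\cong X''\otimes_kW$. Therefore
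\[
(X'\otimes_BX)\otimes_kW\cong A\otimes_kW\otimes_kW,
\]
and $X'\otimes_BX$ is a sum of shifts of $A$ by Lemma~\ref{KS}(d).

Theorem~\ref{inv} now gives a tilting complex $U$ with $X\cong V\otimes_kU$ and with $Y^*$ a sum of shifts of $U^{-1}\otimes_BB^*$. The $k$-dual of the latter complex is $\RHom_{B^\op}(U^{-1},B)\cong U$. Hence $Y\cong V'\otimes_kU$. The last assertion follows from \eqref{XY}, since $\RHom_{A^\op}(U,U)\cong B$.
\end{proof}

\section{Faithfully semidualizing bimodules}\label{sec:faithful}

A single module of finite projective dimension detects whether $U$ is an invertible bimodule.

\begin{prop}\label{test}
In the setting of \ref{setup}, assume that $C$ is a bimodule, and shift $U$ so that $\inf U=0$. Let $\mathbf x$ be a maximal $Q$-regular sequence in $\m$, and set $M=R^*/\mathbf xR^*$. If $\Tor^R_{\geqslant1}(C,M)=0$, then $U$ is an invertible bimodule and $C/\m C$ is a progenerator on both sides.
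\end{prop}

\begin{proof}
Let $d=\operatorname{depth}Q$. Since $\inf X=0$, we have $\inf V=0$. The last isomorphism in Theorem~\ref{fiber} then gives $\sup V'=-d$.

The module $M$ is perfect over $R$ by \ref{gor}. Moreover $k\otimes_QM\cong F\otimes_kA^*$, where $F$ is an exterior algebra on $d$ generators of degree one. Hence
\[
\RHom_Q(k,C\otimes_RM)\cong Y\otimes_A(k\otimes_QM)\cong V'\otimes_kF\otimes_k(U\otimes_AA^*).
\]
By hypothesis $C\otimes_RM$ is concentrated in degree zero, so the left side has no homology in positive degrees. As $\sup(V'\otimes_kF)=0$, it follows that $\sup(U\otimes_AA^*)\leqslant0$.

The complex $U\otimes_AA^*$ is $k$-dual to $\RHom_{A^\op}(U,A)$. Thus $\Ext^{\geqslant1}_{A^\op}(U,A)=0$. Since $U$ is perfect over $A^\op$ with $\inf U=0$, its minimal resolution is concentrated in degree zero. A tilting complex that is a projective module is an invertible bimodule. Finally, $C/\m C=\HH_0(X)\cong V_0\otimes_kU$, and $V_0\neq0$.
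\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
(a)$\Rightarrow$(b). Let $M$ be a nonzero module in $\mathsf A_C(R)$, and set $s=\sup(C\otimes_RM)\geqslant0$. Then
\[
\HH_s(M)\cong\HH_s\RHom_S(C,C\otimes_RM)\cong\Hom_S(C,\HH_s(C\otimes_RM))\neq0.
\]
So $s=0$, and $M$ is in $\A_C(R)$.

(b)$\Rightarrow$(c). This holds because $\mathsf A_C(R)$ is thick.

(c)$\Rightarrow$(d). The class $\A_C(R)$ contains the flat modules by \cite[(4.4)]{HW}. Now use induction on flat dimension.

(d)$\Rightarrow$(e). Fix $\p$ and a maximal $Q_\p$-regular sequence $\mathbf x$ in $\p Q_\p$. The $R$-module $M=R^*_\p/\mathbf xR^*_\p$ has finite flat dimension, so $\Tor^R_{\geqslant1}(C,M)=0$.

Choose a flat local homomorphism $Q_\p\to Q'$ such that $Q'$ is complete, its maximal ideal is $\p Q'$, and its residue field is an algebraic closure of $k(\p)$; see \cite[$0_{\mathrm{III}}$, (10.3.1)]{EGA}. Base change to $Q'$ preserves the semidualizing property, the depth, and the vanishing of Tor. Apply Proposition~\ref{test} to each block. The property of being a progenerator descends along field extensions, so (e) follows.

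(e)$\Rightarrow$(a). Let $N$ be a nonzero $S$-module, and let $\p$ be an associated prime of $N$ over $Q$. Then $N'=(0:_{N_\p}\p)$ is a nonzero module over $k(\p)\otimes_QS$. By (e) there is a nonzero map $C_\p\to N'\subseteq N_\p$. Since $C$ is finitely presented over $S$, it follows that $\Hom_S(C,N)\neq0$. The argument for right $R$-modules is the same.
\end{proof}

\begin{ex}\label{triangular}
Let $R$ be the ring of upper triangular $2\times2$ matrices over $Q$, one of the algebras listed in \cite[(3.8)]{HW}. The bimodule $R^*$ is a classical tilting module, so it is semidualizing. Its fibers are not projective. Hence all five conditions of Theorem~\ref{C} fail for it.
\end{ex}

\section{The factorization}\label{sec:factor}

This section proves Theorem~\ref{A}. We keep the notation of \ref{setup} and Theorem~\ref{fiber}, and we assume that $R\cong Q\otimes_PR_0$ with $P$ regular. The plan is to find the factor $E$ over a Koszul complex, where $R$ becomes a constant family of algebras, and then to lift it to $Q$.

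\begin{para}\label{reductions}
By Cohen factorization \cite{AFH}, the map $P\to Q$ factors through a surjection from a complete regular local ring. So we may assume that $P$ is complete and $P\to Q$ is surjective. Then $A=k\otimes_PR_0$. Set $e=\dim P$.

Idempotents lift from $B$ to $S$. The conclusion of Theorem~\ref{A} is unaffected when $S$ is replaced by a Morita equivalent $Q$-algebra. We may therefore assume that $B$ is basic. Let $J$ be the radical of $B$, and let $\Lambda_1,\dots,\Lambda_r$ be the simple left $B$-modules. Each is one-dimensional.
\end{para}

\begin{para}\label{gamma}
Let $\mathcal Q\to Q$ be a Tate resolution over $P$ with $\mathcal Q_0=P$, and set $\Gamma=k\otimes_P\mathcal Q$. This is a commutative DG $k$-algebra with finite-dimensional homology and $\HH_0(\Gamma)=k$. It is linked by quasi-isomorphisms of DG algebras to the Koszul complex $K$ over $Q$ on the image of a regular system of parameters of $P$. We identify $\D(\Gamma)$ with $\D(K)$.

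As $\Gamma$ lies in $\thick(k)$, every DG $\Gamma$-module $Z$ lies in both $\thick(k\otimes_\Gamma Z)$ and $\thick(\RHom_\Gamma(k,Z))$. In particular, $\RHom_\Gamma(k,-)$ detects isomorphisms.

Choose a semifree DG $\mathcal Q$-algebra resolution $\mathcal S\to S$, and set $S_\Gamma=k\otimes_P\mathcal S$. Regard $C$ as a DG module over $\mathcal S\otimes_PR_0^\op$, and set $C_\Gamma=k\otimes_PC$. This is a DG module over $S_\Gamma\otimes_kA^\op$ that corresponds to $K\otimes_QC$. Base change and self-duality of $K$ give isomorphisms
\begin{equation}\label{CG}
\begin{gathered}
S_\Gamma\cong\RHom_{\Gamma\otimes_kA^\op}(C_\Gamma,C_\Gamma),\\
k\otimes_\Gamma C_\Gamma\cong X,\qquad\RHom_\Gamma(k,C_\Gamma)\cong\Sigma^eY.
\end{gathered}
\end{equation}
The first is induced by the homothety, and the other two are isomorphisms of complexes of $(B,A)$-bimodules. Set
\[
\Omega=\Ext_\Gamma(k,\Gamma)\cong\Sigma^e\Ext_Q(k,Q).
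\]
This graded vector space is nonzero and degreewise finite-dimensional.

For $N\in\Db(A\otimes_kA^\op)$ define
\[
\Phi(N)=\RHom_{\Gamma\otimes_kA^\op}(C_\Gamma,C_\Gamma\otimes_AN).
\]
This is an exact functor to left DG $S_\Gamma$-modules, and $\Phi(A)\cong S_\Gamma$.
\end{para}

\begin{lem}\label{socle}
Let $L\in\Db(A)$ and $N\in\Db(A\otimes_kA^\op)$.
\begin{enumerate}[\quad\rm(a)]
\item The DG module $C_\Gamma\otimes_AL$ has finite-dimensional homology.
\item There is an isomorphism of graded left $B$-modules, natural in $N$,
\[
\Ext_\Gamma(k,\Phi(N))\cong\HH(U\otimes_AN\otimes_AU^{-1})\otimes_k\Omega.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $Z\in\D(\Gamma\otimes_kA^\op)$, consider the natural morphism
\[
\omega_Z\colon\RHom_\Gamma(k,Z)\otimes_AL\longrightarrow\RHom_\Gamma(k,Z\otimes_AL).
\]
First take $Z=X\cong V\otimes_kU$, with $\Gamma$ acting through $k$. Since $U$ is perfect over $A^\op$ and $L$ has finite-dimensional homology, both sides identify with
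\[
\Hom_k(k\otimes_\Gamma k,V)\otimes_k(U\otimes_AL),
\]
and $\omega_X$ is an isomorphism. Because $\Gamma\in\thick(k)$, the object $C_\Gamma$ lies in $\thick(X)$ in $\D(\Gamma\otimes_kA^\op)$. So $\omega_{C_\Gamma}$ is an isomorphism too, and \eqref{CG} gives
\begin{equation}\label{omega}
\RHom_\Gamma(k,C_\Gamma\otimes_AL)\cong\Sigma^eV'\otimes_k(U\otimes_AL).
\end{equation}

(a) The right side of \eqref{omega} is homologically bounded above. By \ref{gamma}, so is $C_\Gamma\otimes_AL$. Its homology is clearly bounded below and degreewise finite-dimensional.

(b) Use adjointness, and apply \eqref{omega} to $N$. This gives natural $B$-linear isomorphisms
\begin{align*}
\RHom_\Gamma(k,\Phi(N))&\cong\RHom_{A^\op}\bigl(V\otimes_kU,\ \Sigma^eV'\otimes_k(U\otimes_AN)\bigr)\\
&\cong(U\otimes_AN\otimes_AU^{-1})\otimes_k\Sigma^e\Hom_k(V,V').
\end{align*}
The last factor is isomorphic to $\Omega$ by Theorem~\ref{fiber}.
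\end{proof}

The next lemma is the key step. It transfers the freeness of $\Phi(A)$ to the layers of the radical filtration. For a $B$-bimodule $I$, write $I^U=U^{-1}\otimes_BI\otimes_BU$.

\begin{lem}\label{free}
For each $j\geqslant0$, the DG $\Gamma$-module $\Phi((J^j/J^{j+1})^U)$ is isomorphic to a finite direct sum of copies of $\Gamma$.
\end{lem}

\begin{proof}
The inclusion $J^j\subseteq B$ induces a morphism
\[
\iota\colon\Phi((J^j)^U)\longrightarrow\Phi(A)\cong S_\Gamma.
\]
By Lemma~\ref{socle}(b), the map $\Ext_\Gamma(k,\iota)$ is injective, with image $J^j\cdot\Ext_\Gamma(k,S_\Gamma)$. Under the standard identification $\Ext_\Gamma(k,S_\Gamma)=B\otimes_k\Omega$, this image is $J^j\otimes_k\Omega$.

Let $u_j=\dim_kJ^j$. Choose a $Q$-linear map $S\to Q^{u_j}$ whose reduction modulo $\m$ is bijective on $J^j$. It induces a morphism $S_\Gamma\to\Gamma^{u_j}$. The composite of this morphism with $\iota$ becomes an isomorphism under $\Ext_\Gamma(k,-)$. Hence $\Phi((J^j)^U)\cong\Gamma^{u_j}$ by \ref{gamma}.

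The morphism $\Gamma^{u_{j+1}}\to\Gamma^{u_j}$ induced by $J^{j+1}\subseteq J^j$ is given by a matrix over $\HH_0(\Gamma)=k$. It is injective on $\Ext_\Gamma(k,-)$, so the matrix is injective. Its cone, which is $\Phi((J^j/J^{j+1})^U)$, is therefore a finite sum of copies of $\Gamma$.
\end{proof}

Set $L_a=U^{-1}\otimes_B\Lambda_a$ and $G_a=C_\Gamma\otimes_AL_a$. Then
\begin{equation}\label{Ga}
k\otimes_\Gamma G_a\cong X\otimes_AL_a\cong V\otimes_k\Lambda_a\cong V.
\end{equation}

\begin{prop}\label{onefactor}
The DG $\Gamma$-modules $G_a$ are semidualizing and pairwise isomorphic. Moreover, $C_\Gamma$ lies in $\thick(G_1)$ in $\D(\Gamma)$.
\end{prop}

\begin{proof}
Each $G_a$ has nonzero finite-dimensional homology by \eqref{Ga} and Lemma~\ref{socle}(a). We have $L_b^*\cong\Lambda_b^*\otimes_BU$, and so
\[
(\Lambda_a\otimes_k\Lambda_b^*)^U\cong L_a\otimes_kL_b^*.
\]
Adjointness now gives
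\begin{align*}
\Phi((\Lambda_a\otimes_k\Lambda_b^*)^U)&\cong\RHom_{\Gamma\otimes_kA^\op}(C_\Gamma,\Hom_k(L_b,G_a))\\
&\cong\RHom_\Gamma(G_b,G_a).
\end{align*}

Suppose that the simple bimodule $\Lambda_a\otimes_k\Lambda_b^*$ is a summand of $B/J$ or of $J/J^2$. By Lemma~\ref{free}, the DG module $\RHom_\Gamma(G_b,G_a)$ is isomorphic to $\Gamma^v$ for some $v$. Lemma~\ref{socle}(b) gives $\Omega^v\cong\Omega$, so $v=1$. Thus
\[
\RHom_\Gamma(G_b,G_a)\cong\Gamma.
\]

This applies when $a=b$. The identity of $G_a$ is then a nonzero element of $\HH_0(\Gamma)=k$. So the homothety morphism is an isomorphism, and $G_a$ is semidualizing.

It also applies when $a$ and $b$ are joined by an arrow in the quiver of $B$. Choose a nonzero morphism $f\colon G_b\to G_a$. The morphism $\RHom_\Gamma(G_b,f)\colon\Gamma\to\Gamma$ is nonzero on $\HH_0$, so it is an isomorphism. Thus $\RHom_\Gamma(G_b,Z)=0$, where $Z$ is the cone of $f$. If $Z$ were nonzero, then the top homology of $\RHom_\Gamma(G_b,Z)$ would be
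\[
\Hom_k(\HH_{\inf G_b}(G_b),\HH_{\sup Z}(Z))\neq0.
\]
So $f$ is an isomorphism. The quiver of $B$ is connected, so all the $G_a$ are isomorphic.

As a left $B$-complex, $U$ lies in the thick subcategory generated by the $\Lambda_a$. Hence $A\cong U^{-1}\otimes_BU$ lies in the one generated by the $L_a$. Applying $C_\Gamma\otimes_A-$ gives the last assertion.
\end{proof}

\begin{para}\label{lift}
We use the lifting theorem of Nasseh and Sather-Wagstaff \cite{NSW1} in the following form. Let $Q$ be a complete local ring, and let $K$ be the Koszul complex on a sequence in its maximal ideal. Then every semidualizing DG $K$-module is isomorphic in $\D(K)$ to $K\otimes_QE$ for some semidualizing $Q$-complex $E$.
\end{para}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $E$ be a semidualizing $Q$-complex and $T$ a tilting complex. Then $T$ is perfect over $Q$, so $E\otimes_QT$ is in $\Db$ and
\begin{equation}\label{recover}
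\RHom_Q(E,E\otimes_QT)\cong T.
\end{equation}
Adjointness then gives
\[
\RHom_{R^\op}(E\otimes_QT,E\otimes_QT)\cong\RHom_{R^\op}(T,T)\cong S,
\]
compatibly with homotheties. The same holds on the other side. So $E\otimes_QT$ is semidualizing.

\emph{Existence.} Let $C$ be semidualizing. By Proposition~\ref{onefactor} and \ref{lift}, there is a semidualizing $Q$-complex $E$ with $K\otimes_QE\cong G_1$. Set
\[
T=\RHom_Q(E,C).
\]
This is a complex of $(S,R)$-bimodules with degreewise finitely generated homology. Since $C_\Gamma\in\thick(G_1)$, we have
\[
K\otimes_QT\cong\RHom_\Gamma(G_1,C_\Gamma)\in\thick(\Gamma).
\]
By Nakayama's lemma, $T$ is homologically bounded. The complex $k\otimes_QT\cong k\otimes_K(K\otimes_QT)$ has finite-dimensional homology, so $T$ is perfect over $Q$.

Applying $K\otimes_Q-$ to the evaluation morphism $E\otimes_QT\to C$ gives
\[
G_1\otimes_\Gamma\RHom_\Gamma(G_1,C_\Gamma)\longrightarrow C_\Gamma.
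\]
This is an isomorphism, again because $C_\Gamma\in\thick(G_1)$. By Nakayama's lemma, $E\otimes_QT\cong C$.

It remains to see that $T$ is tilting. By \eqref{Ga} we have $k\otimes_QE\cong V$, and therefore
\[
V\otimes_k(k\otimes_QT)\cong X\cong V\otimes_kU
\]
as complexes of bimodules. By Lemma~\ref{KS}(d), the complex $k\otimes_QT$ is a sum of shifts of $U$. Comparing the Hilbert series of the multiplicity spaces gives $k\otimes_QT\cong U$.

In particular, $T$ is perfect over $S$ and over $R^\op$. Put $T'=\RHom_{R^\op}(T,R)$. The homothety
\[
S\to\RHom_{R^\op}(T,T)\cong T\otimes_RT'
\]
and the evaluation $T'\otimes_ST\to R$ reduce modulo $\m$ to the corresponding morphisms for $U$. Those are isomorphisms. By Nakayama's lemma, $T$ is tilting.

\emph{Uniqueness.} Suppose that also $C\cong E'\otimes_QT''$, with $E'$ semidualizing and $T''$ tilting. In $\D(Q)$, the complex $E$ is a summand of $E\otimes_QS\cong C\otimes_RT^{-1}$. Hence $E\in\thick(C)\subseteq\thick(E')$.

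It follows that $F=\RHom_Q(E',E)$ is perfect and that $E\cong E'\otimes_QF$. Then
\[
Q\cong\RHom_Q(E,E)\cong\RHom_Q(F,F),
\]
so $F$ is a shift of $Q$. Thus $E'$ is a shift of $E$, and \eqref{recover} shows that $T''$ is the opposite shift of $T$.
\end{proof}

\begin{rmk}\label{nonconnected}
Connectedness is only a normalization. With $P$ chosen as in \ref{reductions}, the blocks of $R$ are extended from those of $R_0$. By \ref{blocks}, Theorem~\ref{A} applies to each block separately. The factor $E$ may depend on the block.
\end{rmk}

\section{Auslander and Bass classes and applications}\label{sec:app}

In the next two results, $Q$, $R$, and $S$ are as in Theorem~\ref{A}, and $C\cong E\otimes_QT$ is the factorization of a semidualizing complex.

\begin{cor}[\textbf{Foxby equivalence}]\label{foxby}
An $R$-complex belongs to $\mathsf A_C(R)$ if and only if its underlying $Q$-complex belongs to $\mathsf A_E(Q)$. An $S$-complex belongs to $\mathsf B_C(S)$ if and only if its underlying $Q$-complex belongs to $\mathsf B_E(Q)$. The equivalence $\mathsf A_C(R)\to\mathsf B_C(S)$ is the derived equivalence $T\otimes_R-$ followed by $E\otimes_Q-$.
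\end{cor}

\begin{proof}
The adjoint pair defined by $C$ is the composite of the adjoint pairs defined by $T$ and by $E$. The pair defined by $T$ is an equivalence that preserves boundedness in both directions. This gives the statement about the Bass class and the description of the equivalence.

It also shows that $M\in\mathsf A_C(R)$ if and only if $T\otimes_RM\in\mathsf A_E(Q)$. Since $T$ and $T^{-1}$ are perfect on each side, $M$ and $T\otimes_RM$ generate the same thick subcategory of $\D(Q)$. The statement about the Auslander class follows.
\end{proof}

The next result is a converse to \cite[(3.7)]{HW}. It also extends the solution of Vasconcelos's finiteness question to these algebras.

\begin{cor}\label{finite}
The faithfully semidualizing $(S,R)$-bimodules are exactly the bimodules $E\otimes_QT$ with $E$ a semidualizing $Q$-module and $T$ an invertible bimodule. There are only finitely many of them up to tensoring with invertible bimodules. Likewise, there are only finitely many semidualizing complexes up to tensoring with tilting complexes.
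\end{cor}

\begin{proof}
Let $C$ be a faithfully semidualizing bimodule. By Theorem~\ref{C}(d) and Proposition~\ref{test}, we can shift the factors so that $k\otimes_QT\cong U$ is an invertible bimodule. Then $T$ is a $Q$-free bimodule, and it is invertible. Since $E\otimes_QT$ is a module, so is $E$.

Conversely, a semidualizing $Q$-module $E$ has full support. So for invertible $T$, the bimodule $E\otimes_QT$ satisfies condition (e) of Theorem~\ref{C}.

The finiteness assertions follow from the theorem of Nasseh and Sather-Wagstaff \cite{NSW2} that a local ring has only finitely many semidualizing complexes up to shift.
\end{proof}

\begin{ex}
Let $Q$ be complete local with algebraically closed residue field of characteristic $p$, and let $G$ be a finite $p$-group. The ring $Q[G]$ is local and is defined over $\mathbb Z$. Its fibers are self-injective. Over a local algebra, every tilting complex is a shift of an invertible bimodule \cite{RZ,Yek}. Hence every semidualizing complex of $(Q[G],Q[G])$-bimodules has the form
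\[
E\otimes_QQ[G]_\alpha,
\]
where $E$ is a semidualizing $Q$-complex and the right action is twisted by a $Q$-algebra automorphism $\alpha$. In particular, every semidualizing bimodule over $Q[G]$ is faithfully semidualizing.
\end{ex}

\begin{rmk}\label{sharp}
Theorems~\ref{A} and~\ref{B} require Gorenstein fibers even when $Q$ is a field. If $A$ is not Gorenstein, then $A^*$ is semidualizing but not tilting.

It is also not enough that one of the two algebras be Gorenstein. The counterexample to Tachikawa's second conjecture in \cite{OAI} provides a symmetric algebra $A$ and a nonprojective finite-dimensional module $M$ with $\Ext_A^{\geqslant1}(M,M)=0$. This persists after extension to an algebraically closed field. The generator $A\oplus M$ is a semidualizing bimodule between $A$ and its endomorphism ring. It is not tilting, because it has infinite projective dimension over $A$.
\end{rmk}

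\end{document}
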